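\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Bigcone}{Big}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\NA}{^{\mathrm{NA}}}
\newcommand{\Xdiv}{X^{\mathrm{div}}}
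\newcommand{\Klog}{K^{\log}_{\X/X\times\pr^1}}
\renewcommand{\epsilon}{\varepsilon}

\title[The valuative criterion for big classes]{A short proof of the valuative criterion for K-stability of big classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan--Reboulet that uniform K-stability and divisorial stability agree for big line bundles on smooth projective varieties. The proof consists of a count of sections, a maximisation over a cube, and one application of the Khovanskii--Teissier inequality on the total space of a test configuration. It also shows that the norm of a divisorial measure is differentiable on the big cone, and that the non-Archimedean Mabuchi functional of every test configuration equals the $\beta$-invariant of its Monge--Amp\`ere measure.
\end{abstract}

\maketitle

\tableofcontents

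\section{Introduction}

The Yau--Tian--Donaldson conjecture relates constant scalar curvature K\"ahler metrics on a polarised manifold to K-stability, a positivity condition on its $\C^*$-degenerations. Following Li \cite{Li22}, degenerations whose line bundle is only big have become central to this problem, and to its recent solution \cite{BJ25,DZ25,Tru26}.

To work with K-stability, one would like to replace degenerations by objects living on the variety itself. For Fano varieties, Fujita and Li showed that divisorial valuations suffice \cite{Fuj19,Li17}. For a general ample line bundle, after work of Dervan--Legendre \cite{DL23}, Boucksom--Jonsson obtained a valuative criterion using convex combinations of divisorial valuations, or \emph{divisorial measures} \cite{BJ23}. Mesquita-Piccione--Witt Nystr\"om treated K\"ahler classes, and expressed the invariant involved through a finite-dimensional Legendre transform \cite{MPWN25}. Dervan--Reboulet then defined both stability conditions for a big line bundle, and proved them equivalent \cite{DR26}.

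The purpose of this note is to deduce their theorem directly from the differentiability and the log-concavity of the volume function. We use no result of \cite{DR26}, and we do not use the ample case.

\subsection*{Main results}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $L$ be a big line bundle, or more generally a big $\R$-divisor, on $X$. As in \cite{DR26}, uniform K-stability always means uniform K-stability with respect to models. The definitions are recalled in Section \ref{sec:defs}.

\begin{theorem}[{\cite[Theorem 1.1]{DR26}}]\label{thm:main}
Uniform K-stability of $(X,L)$ is equivalent to divisorial stability of $(X,L)$, with the same modulus of stability.
\end{theorem}

A test configuration $(\X,\cL)$ determines a divisorial measure $\MA(\X,\cL)$. We obtain Theorem \ref{thm:main} by showing that this assignment is surjective and preserves the numerical invariants exactly.

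\begin{theorem}\label{thm:precise}
Let $\mu$ be a divisorial measure on $X$. Then:
\begin{enumerate}[(i)]
\item there is a test configuration $(\X,\cL)$ for $(X,L)$ with $\MA(\X,\cL)=\mu$;
\item the norm of $\mu$, as a function on the big cone, is differentiable at $L$;
\item every test configuration as in (i) satisfies
$$M\NA(\X,\cL)=\beta_L(\mu),\qquad \|(\X,\cL)\|=\|\mu\|_L.$$
\end{enumerate}
\end{theorem}

The main point is a two-sided estimate. Suppose $\mu=\MA(\X,\cL)$, where $\cL$ has been twisted by a large multiple of a fibre. We prove that, for an explicit constant $c$ and all small $\theta\in N^1(X)$,
\begin{equation}\label{eq:sandwich}
\vol(\cL+\theta)\leq (n+1)\vol(L+\theta)\bigl(\|\mu\|_{L+\theta}+c\bigr)\leq\frac{\bigl(\langle\cL^n\rangle\cdot(\cL+\theta)\bigr)^{n+1}}{\vol(\cL)^n}.
\end{equation}
The outer terms agree to first order at $\theta=0$. The estimate therefore computes both the norm of $\mu$ and its derivative, and there is no need to know how solutions of the Monge--Amp\`ere equation vary with $L$, or whether they are unique.

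We next compare with earlier proofs. The argument of \cite{DR26} has four main steps. The Monge--Amp\`ere equation is solved by a topological degree argument of Witt Nystr\"om. The energy is shown to be concave, by Fujita approximation of test configurations and the Hodge index theorem. It is identified with the volume of a filtration, by a further approximation argument involving Okounkov bodies and the semiample case. Lastly, Danskin's theorem gives the left derivative of the norm as an infimum over all solutions. Here the third step becomes a count of sections, the first follows from it in a few lines, and \eqref{eq:sandwich} replaces the second and the fourth.

The closest subsequent work is that of Reboulet--Wu \cite{RW26}, who solve the Monge--Amp\`ere equation more generally for quasimonomial measures on normal varieties, without test configurations. They obtain solutions by maximising over a compact set, and our proof of (i) follows the same plan, a finite-dimensional form of the variational method of \cite{BFJ15}. The differentiability this requires is established in \cite{RW26} through filtered Okounkov bodies, whereas in our setting it can be read off from the count of sections. Reboulet--Wu also prove uniqueness, through the Brunn--Minkowski inequality. Together with the results of \cite{DR26}, this offers another route to (ii) and (iii); see also the account for ample classes in \cite[Section 2.4]{DD26}. For ample $L$ these two statements go back to \cite{BJ23}, where they rest on estimates from non-Archimedean pluripotential theory. Our contribution is thus the proof, and in particular \eqref{eq:sandwich}.

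Our other ingredients also have precedents. The truncation in Lemma \ref{lem:cube} is that of \cite[Section 4.2]{DR26}. The weight decomposition in Proposition \ref{prop:count} is the Rees construction of \cite{WN12,BHJ17}, and the resulting formula is a geometric analogue of one for arithmetic volumes in \cite{BC11}. Differentiating the value of a concave maximisation problem by touching it from below with a differentiable function is a device of Benveniste--Scheinkman \cite{BS79}.

\section{Stability conditions for big line bundles}\label{sec:defs}

We recall the definitions of \cite{DR26}, together with the standard results on which we rely. These concern the volume function and the components of a degeneration. Pullbacks from $X$ are usually omitted from the notation.

\subsection{Preliminaries on volume}
For an $\R$-divisor $D$ on a smooth projective variety $Z$ of dimension $p$, let $H^0(Z,D)$ consist of zero and the rational functions $s$ with $\dv(s)+D\geq0$. We use the following facts.
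\begin{enumerate}[(V1)]
\item The limit $\vol(D)=\lim_{m\to\infty}p!\,m^{-p}h^0(Z,mD)$ exists. It defines a continuous function on the real N\'eron--Severi space $N^1(Z)$, homogeneous of degree $p$, which is positive exactly on the open convex cone $\Bigcone(Z)$ of big classes. See \cite[Section 2.2.C, Example 11.4.7]{Laz04}, and \cite[Theorem 3.5]{FKL16} for real coefficients.
\item The volume is $C^1$ on $\Bigcone(Z)$. Its derivative at $D$ in the direction $D'$ is $p\,\langle D^{p-1}\rangle\cdot D'$, where $\langle D^{p-1}\rangle$ is the positive intersection product \cite[Theorem A]{BFJ09}.
\item For $D$ and $D'$ big, $\vol(D+D')^{1/p}\geq\vol(D)^{1/p}+\vol(D')^{1/p}$ \cite[Theorem 11.4.9]{Laz04}.
\end{enumerate}
The reader may take (V2) as the definition of the linear form $\langle D^{p-1}\rangle$. By homogeneity, $\langle D^{p-1}\rangle\cdot D=\vol(D)$.

These facts give the Khovanskii--Teissier inequality in the following form: if $D$ is big and $\langle D^{p-1}\rangle\cdot D'\geq0$, then
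\begin{equation}\label{eq:KT}
\vol(D')\leq\frac{\bigl(\langle D^{p-1}\rangle\cdot D'\bigr)^p}{\vol(D)^{p-1}}.
\end{equation}
Indeed, for $D'$ big one applies (V3) to $D$ and $\epsilon D'$ and differentiates at $\epsilon=0^+$, and otherwise the left-hand side is zero.

\subsection{K-stability}

\begin{definition}
A \emph{degeneration} of $X$ is a normal projective $\C^*$-variety $\X$, flat and equivariant over $\pr^1$, which is equivariantly identified with $X\times(\pr^1\setminus\{0\})$ away from the fibre $\X_0$. It is \emph{dominant} if this identification extends to a morphism $\X\to X\times\pr^1$. A \emph{test configuration} $(\X,\cL)$ for $(X,L)$ is a degeneration with an $\R$-line bundle $\cL$ isomorphic to $L$ away from $\X_0$.
\end{definition}

No positivity is required of $\cL$. For $\X$ dominant, we set\footnote{The term $\X_{0,\mathrm{red}}-\X_0$ is printed with the opposite sign in \cite[Section 2.2]{DR26}. Our sign is that of \cite{BHJ17}, and is the one used in the entropy formula \cite[Lemma 4.18]{DR26}.}
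$$\Klog=K_{\X/X\times\pr^1}+\X_{0,\mathrm{red}}-\X_0.$$

\begin{definition}\label{def:K}
Let $(\X,\cL)$ be a smooth dominant test configuration. Its \emph{Monge--Amp\`ere energy} and \emph{entropy} are, for $k\gg0$,
$$E\NA(\X,\cL)=\frac{\vol(\cL+k\X_0)}{(n+1)\vol(L)}-k,\qquad H\NA(\X,\cL)=\frac{\langle(\cL+k\X_0)^n\rangle\cdot\Klog}{\vol(L)}.$$
Let $\nabla_\theta E\NA(\X,\cL)$ be the derivative at $\epsilon=0$ of the energy of $(\X,\cL+\epsilon\theta)$, viewed as a test configuration for $(X,L+\epsilon\theta)$. The \emph{non-Archimedean Mabuchi functional} and the \emph{norm} are
$$M\NA(\X,\cL)=H\NA(\X,\cL)+\nabla_{K_X}E\NA(\X,\cL),\qquad\|(\X,\cL)\|=\nabla_LE\NA(\X,\cL).$$
The pair $(X,L)$ is \emph{uniformly K-stable} if, for some $\epsilon>0$, every test configuration satisfies $M\NA(\X,\cL)\geq\epsilon\|(\X,\cL)\|$. The largest such $\epsilon$ is the \emph{modulus of stability}.
\end{definition}

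Independence of $k$, and the existence of the derivatives, will follow from Corollary \ref{cor:energy}.

\begin{remark}
The invariants of an arbitrary test configuration are those of its pullback to a smooth dominant degeneration, which exists by equivariant resolution. This is independent of the choice, and agrees with the formulae of \cite{DR26} on a singular dominant $\X$, where the product with a Weil divisor is computed through its strict transform. To see this, let $q:\X'\to\X$ be a morphism of dominant degenerations with $\X'$ smooth, and twist $\cL$ so that it is big. Pullback preserves volumes, hence the energy and its derivatives. Adding an effective $q$-exceptional divisor to $q^*\cL$ does not change its volume, so $\langle(q^*\cL)^n\rangle$ vanishes on $q$-exceptional divisors by (V2). As $q_*K^{\log}_{\X'/X\times\pr^1}=\Klog$, the entropy is preserved too.
\end{remark}

\emph{From now on, all degenerations are smooth and dominant.} Write $\X_0=\sum_{i\in I}b_iE_i$ with the $E_i$ prime. Since $\cL-L$ is trivial away from $\X_0$, the test configurations with total space $\X$ are given by
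$$\cL=L+D_t,\qquad D_t:=\sum_{i\in I}t_ib_iE_i,\qquad t\in\R^I.$$
Writing $t+k$ for $(t_i+k)_{i\in I}$, we have $D_{t+k}=D_t+k\X_0$.

Let $\Xdiv$ be the set of valuations $v=a\ord_F$ of $\C(X)$, where $a\in\Q_{\geq0}$ and $F$ is a prime divisor on a smooth projective birational model $Y\to X$. The case $a=0$ is the trivial valuation. The \emph{log discrepancy} of $v$ is $A_X(v)=a(1+\ord_FK_{Y/X})$. We use two facts from \cite[Lemma 4.5, Theorem 4.6, Corollary 4.12]{BHJ17}, neither of which involves $L$.
\begin{enumerate}[(R1)]
\item The restrictions $v_i$ of $b_i^{-1}\ord_{E_i}$ to $\C(X)$ are distinct elements of $\Xdiv$, and we write $\Rees(\X)=\{v_i\}_{i\in I}$. Every element of $\Xdiv$ arises in this way. Since finitely many degenerations are dominated by a single one, every finite subset of $\Xdiv$ lies in some $\Rees(\X)$.
\item We have $\Klog=\sum_ib_iA_X(v_i)E_i$.
\end{enumerate}

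\subsection{Divisorial stability}
Let $\Sigma=\{v_i\}_{i\in I}$ now be any nonempty finite subset of $\Xdiv$, and put $R_m=H^0(X,mL)$. For nonzero $s\in R_m$, we write $v_i(s)$ for the value of $v_i$ on the effective divisor $\dv(s)+mL$. There is a constant $T=T(L,\Sigma)>0$ such that
\begin{equation}\label{eq:T}
0\leq v_i(s)\leq mT\qquad\text{for all }i\in I,\ m\geq1,\ s\in R_m\setminus\{0\},
\end{equation}
because $\ord_F(s)\,(F\cdot A^{n-1})\leq m\,(L\cdot A^{n-1})$ for $F\subset Y$ as above and $A$ ample on $Y$.

For $t\in\R^I$ and $\lambda\in\R$, with the convention $v_i(0)=\infty$, set
\begin{align*}
\cF_t^\lambda R_m&=\{s\in R_m:\ v_i(s)+mt_i\geq\lambda\text{ for all }i\in I\},\\
V_{L,t}(\lambda)&=\lim_{m\to\infty}n!\,m^{-n}\dim\cF_t^{m\lambda}R_m.
\end{align*}
The limit exists by (V1). Indeed, if $v_i=a_i\ord_{F_i}$ with $a_i>0$ and the $F_i$ distinct prime divisors on a common model $Y$, then $\cF_t^{m\lambda}R_m$ is the space of sections of the $m$-th multiple of an $\R$-divisor on $Y$, and
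\begin{equation}\label{eq:V}
V_{L,t}(\lambda)=\vol\Bigl(L-\sum_i\max(\lambda-t_i,0)\,a_i^{-1}F_i\Bigr).
\end{equation}
If a prime divisor occurs several times, only its largest coefficient is kept. If $v_i$ is trivial, it imposes no condition for $\lambda\leq t_i$ and forces $V_{L,t}(\lambda)=0$ for $\lambda>t_i$. The volume \eqref{eq:V}, read in this way, is the integrand used in \cite{DR26}, where valuations are denoted by the corresponding divisors.

\begin{definition}
The \emph{expected vanishing order} of $L$ along $(\Sigma,t)$ is
$$S_L(t)=S_{L,\Sigma}(t)=\lambda_0+\frac1{\vol(L)}\int_{\lambda_0}^\infty V_{L,t}(\lambda)\,d\lambda,\qquad\text{for any }\lambda_0\leq\min_it_i.$$
\end{definition}

The integrand lies between $0$ and $\vol(L)$, equals $\vol(L)$ for $\lambda\leq\min_it_i$, and vanishes for $\lambda>\min_it_i+T$. Thus $S_L(t)$ is independent of $\lambda_0$. It is nondecreasing in each $t_i$, and for $k\in\R$ it satisfies
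\begin{equation}\label{eq:translate}
S_L(t+k)=S_L(t)+k,\qquad\min_it_i\leq S_L(t)\leq\min_it_i+T.
\end{equation}

\begin{definition}
A \emph{divisorial measure} is a finite sum $\mu=\sum_{i\in I}\xi_i\delta_{v_i}$, where $\Sigma=\{v_i\}_{i\in I}\subset\Xdiv$, $\xi_i\geq0$ and $\sum_i\xi_i=1$. Its \emph{norm} and \emph{$\beta$-invariant} are
$$\|\mu\|_L=\sup_{t\in\R^I}\bigl\{S_{L,\Sigma}(t)-\langle\xi,t\rangle\bigr\},\qquad\beta_L(\mu)=\sum_i\xi_iA_X(v_i)+\nabla^-_{K_X}\|\mu\|_L,$$
where the last term is the left derivative of $\epsilon\mapsto\|\mu\|_{L+\epsilon K_X}$ at zero. The pair $(X,L)$ is \emph{divisorially stable} if, for some $\epsilon>0$, every divisorial measure satisfies $\beta_L(\mu)\geq\epsilon\|\mu\|_L$. The largest such $\epsilon$ is again called the modulus of stability.
\end{definition}

The existence of the derivative is part of Theorem \ref{thm:precise}. By \eqref{eq:translate}, the function $S_L(t)-\langle\xi,t\rangle$ is bounded above by $T$ and is invariant under $t\mapsto t+k$.

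\begin{lemma}\label{lem:cube}
The supremum defining $\|\mu\|_L$ is unchanged if:
\begin{enumerate}[(i)]
\item $\Sigma$ is enlarged by finitely many valuations of weight zero;
\item $t$ is restricted to the cube $[0,T]^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $t_l=\min_it_i$ and $t_j\geq t_l+T$. Then \eqref{eq:T} gives $v_j(s)+mt_j\geq v_l(s)+mt_l$ for all $s\in R_m$, so the condition imposed by $v_j$ on $\cF_t$ is redundant.

For (i), the new valuations leave $\langle\xi,t\rangle$ unchanged. They can only shrink $\cF_t$, and by the above they do not affect it when the new coordinates of $t$ are large. For (ii), translate $t$ so that $\min_it_i=0$, and then replace each $t_j$ by $\min(t_j,T)$. This replacement preserves $\cF_t$, hence $S_L(t)$, and does not increase $\langle\xi,t\rangle$.
\end{proof}

\section{The Calabi--Yau theorem}

In this section we fix a degeneration $\X$ with $\X_0=\sum_{i\in I}b_iE_i$, and take $\Sigma=\Rees(\X)$.

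\subsection{Volume and energy}
We begin by computing volumes on $\X$, by sorting sections according to their weight.

\begin{proposition}\label{prop:count}
For every big $\R$-divisor $L$ on $X$ and every $t\in\R^I$,
$$\vol(L+D_t)=(n+1)\int_0^\infty V_{L,t}(\lambda)\,d\lambda\ \geq\ (n+1)\vol(L)\,S_L(t),$$
with equality when all the $t_i$ are nonnegative.
\end{proposition}

\begin{proof}
Let $z$ be the standard coordinate on $\pr^1$. The sections of $mL$ over $\X\setminus\X_0=X\times\Spec\C[z^{-1}]$ form the space $\bigoplus_{j\geq0}R_mz^{-j}$. Its subspace $H^0(\X,m(L+D_t))$ is $\C^*$-invariant, so is spanned by the elements $sz^{-j}$ that it contains, where $s\in R_m$. For $s\neq0$, the coefficient of $E_i$ in $\dv(sz^{-j})+m(L+D_t)$ is $b_i(v_i(s)-j+mt_i)$. Hence
$$H^0(\X,m(L+D_t))=\bigoplus_{j\geq0}(\cF_t^jR_m)\,z^{-j}.$$
The function $\lambda\mapsto\dim\cF_t^\lambda R_m$ is nonincreasing and bounded by $\dim R_m=O(m^n)$. Comparing the sum with an integral, we obtain
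$$h^0(\X,m(L+D_t))=m\int_0^\infty\dim\cF_t^{m\lambda}R_m\,d\lambda+O(m^n).$$
The integrand vanishes for $\lambda>\min_it_i+T$. Multiplying by $(n+1)!\,m^{-n-1}$, the formula for the volume follows by dominated convergence.

Finally, taking $\lambda_0=\min(0,\min_it_i)$ in the definition of $S_L(t)$ gives
$$\vol(L)\,S_L(t)=\int_0^\infty V_{L,t}(\lambda)\,d\lambda-\int_{\lambda_0}^0\bigl(\vol(L)-V_{L,t}(\lambda)\bigr)\,d\lambda.$$
The last integral is nonnegative, and is zero when $\lambda_0=0$.
\end{proof}

\begin{corollary}\label{cor:energy}
The function $(L,t)\mapsto S_L(t)$ is well defined and $C^1$ on $\Bigcone(X)\times\R^I$. If $\cL=L+D_t$ and $k>-\min_it_i$, then $\cL+k\X_0$ is big, and the numbers
\begin{equation}\label{eq:xi}
\xi_i:=\frac{b_i\langle(\cL+k\X_0)^n\rangle\cdot E_i}{\vol(L)}=\frac{\partial S_L}{\partial t_i}(t)
\end{equation}
are nonnegative, sum to one, and do not depend on $k$. Moreover,
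\begin{equation}\label{eq:EH}
E\NA(\X,\cL)=S_L(t),\qquad H\NA(\X,\cL)=\sum_i\xi_iA_X(v_i).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:count} and \eqref{eq:translate}, whenever $L$ is big and $k>-\min_it_i$ we have
$$\vol(L+D_t+k\X_0)=(n+1)\vol(L)\,(S_L(t)+k)>0.$$
This proves bigness and the formula for $E\NA$. By (V1) and (V2), it also shows that $S_L(t)$ is a $C^1$ function of $t$ and the numerical class of $L$. Differentiating in $t_i$ gives \eqref{eq:xi}. The partial derivatives of $S_L$ are nonnegative by monotonicity, and sum to one by \eqref{eq:translate}. The formula for $H\NA$ follows from (R2).
\end{proof}

\subsection{Prescribing the Monge--Amp\`ere measure}

\begin{definition}
The \emph{Monge--Amp\`ere measure} of $(\X,\cL)$ is the divisorial measure $\MA(\X,\cL)=\sum_i\xi_i\delta_{v_i}$, with $\xi_i$ as in \eqref{eq:xi}.
\end{definition}

\begin{theorem}\label{thm:CY}
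Every divisorial measure $\mu$ supported in $\Rees(\X)$ is of the form $\MA(\X,L+D_t)$ for some $t\in\R^I$.
\end{theorem}

\begin{proof}
Write $\mu=\sum_{i\in I}\xi_i\delta_{v_i}$, allowing zero weights. The function $S_L(t)-\langle\xi,t\rangle$ is $C^1$ by Corollary \ref{cor:energy}, so it attains its supremum over $\R^I$ by Lemma \ref{lem:cube}(ii). At a maximum we have $\partial S_L/\partial t_i=\xi_i$ for all $i$, which by \eqref{eq:xi} is the required equation.
\end{proof}

\section{Equivalence of the stability conditions}

\subsection{Differentiability of the norm}
We now prove the estimate \eqref{eq:sandwich}. It shows that any solution of the Monge--Amp\`ere equation for $L$ computes the norm of the measure, and continues to do so to first order when $L$ is perturbed. Fix a norm $|\cdot|$ on $N^1(X)$.

\begin{theorem}\label{thm:diff}
Let $(\X,\cL)$ be a test configuration with $\cL=L+D_t$, and let $\mu=\MA(\X,\cL)=\sum_i\xi_i\delta_{v_i}$. Then $\|\mu\|_L=S_L(t)-\langle\xi,t\rangle$, and as $\theta\to0$ in $N^1(X)$,
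$$\|\mu\|_{L+\theta}=S_{L+\theta}(t)-\langle\xi,t\rangle+o(|\theta|).$$
\end{theorem}

\begin{proof}
The statement is invariant under $t\mapsto t+k$, so we may assume that all the $t_i$ are positive. Then $\cL$ is big, and \eqref{eq:xi} with $k=0$ says that
\begin{equation}\label{eq:pairing}
\langle\cL^n\rangle\cdot D_u=\vol(L)\,\langle\xi,u\rangle\qquad\text{for all }u\in\R^I.
\end{equation}
Put $c=\langle\xi,t\rangle$. Since $\langle\cL^n\rangle\cdot\cL=\vol(\cL)>0$, for all sufficiently small $\theta$ the class $L+\theta$ is big and $\langle\cL^n\rangle\cdot(\cL+\theta)>0$. Every $u\in\R^I$ has a translate with $\langle\xi,u\rangle=c$, so
\begin{equation}\label{eq:slice}
\|\mu\|_{L+\theta}+c=\sup\bigl\{S_{L+\theta}(u):\ u\in\R^I,\ \langle\xi,u\rangle=c\bigr\}.
\end{equation}

By \eqref{eq:pairing}, every $u$ in this hyperplane satisfies
$$\langle\cL^n\rangle\cdot(L+\theta+D_u)=\langle\cL^n\rangle\cdot(\cL+\theta).$$
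Proposition \ref{prop:count} for $L+\theta$, followed by the inequality \eqref{eq:KT} on $\X$, therefore gives
$$(n+1)\vol(L+\theta)\,S_{L+\theta}(u)\leq\vol(L+\theta+D_u)\leq\frac{\bigl(\langle\cL^n\rangle\cdot(\cL+\theta)\bigr)^{n+1}}{\vol(\cL)^n}.$$
The right-hand side does not depend on $u$. For $u=t$, the left-hand side equals $\vol(\cL+\theta)$, by the equality case of Proposition \ref{prop:count}. Taking the supremum in \eqref{eq:slice}, we obtain \eqref{eq:sandwich}:
$$\vol(\cL+\theta)\leq(n+1)\vol(L+\theta)\bigl(\|\mu\|_{L+\theta}+c\bigr)\leq\frac{\bigl(\vol(\cL)+\langle\cL^n\rangle\cdot\theta\bigr)^{n+1}}{\vol(\cL)^n}.$$

Both outer terms equal $\vol(\cL)$ at $\theta=0$, and both have the expansion
$$\vol(\cL)+(n+1)\langle\cL^n\rangle\cdot\theta+o(|\theta|),$$
the first by (V2) and the second by the binomial theorem. The middle term thus differs from $\vol(\cL+\theta)=(n+1)\vol(L+\theta)S_{L+\theta}(t)$ by a quantity which vanishes at $\theta=0$ and is $o(|\theta|)$. We conclude by dividing by $(n+1)\vol(L+\theta)$, which tends to $(n+1)\vol(L)>0$.
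\end{proof}

\subsection{Divisorial stability and K-stability}
It remains to compare the invariants.

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Part (i) follows from (R1) and Theorem \ref{thm:CY}.

Now let $(\X,\cL)$ be any test configuration with $\MA(\X,\cL)=\mu$, and write $\cL=L+D_t$. By Corollary \ref{cor:energy}, translating $t$ changes neither $\mu$, nor $M\NA(\X,\cL)$, nor $\|(\X,\cL)\|$, so we assume that all the $t_i$ are positive. By Lemma \ref{lem:cube}(i), the norm of $\mu$ with respect to any big class may be computed with $\Sigma=\Rees(\X)$.

By Corollary \ref{cor:energy}, the function $\theta\mapsto S_{L+\theta}(t)=E\NA(\X,\cL+\theta)$ is differentiable at zero. Theorem \ref{thm:diff} then proves (ii), with
\begin{equation}\label{eq:derivs}
\nabla_\theta\|\mu\|_L=\nabla_\theta E\NA(\X,\cL)\qquad\text{for all }\theta\in N^1(X).
\end{equation}
Taking $\theta=K_X$ and adding the entropy formula of \eqref{eq:EH}, we obtain $\beta_L(\mu)=M\NA(\X,\cL)$.

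Lastly, in the region where the $t_i$ are positive, the function
$$S_L(t)=\frac{\vol(L+D_t)}{(n+1)\vol(L)}$$
is homogeneous of degree one in $(L,t)$. Euler's identity, \eqref{eq:xi} and Theorem \ref{thm:diff} give
\[
\|(\X,\cL)\|=\nabla_LS_L(t)=S_L(t)-\langle\xi,t\rangle=\|\mu\|_L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Monge--Amp\`ere measure of any test configuration is divisorial. By Theorem \ref{thm:precise}, the pairs $\bigl(M\NA(\X,\cL),\|(\X,\cL)\|\bigr)$ arising from test configurations and the pairs $\bigl(\beta_L(\mu),\|\mu\|_L\bigr)$ arising from divisorial measures therefore form the same subset of $\R^2$. Hence, for each $\epsilon$, the inequality $M\NA(\X,\cL)\geq\epsilon\|(\X,\cL)\|$ holds for all test configurations exactly when $\beta_L(\mu)\geq\epsilon\|\mu\|_L$ holds for all divisorial measures.
\end{proof}

\begin{remark}
In \cite[Theorem 4.16]{DR26}, the right derivative of the norm is expressed as the supremum of $\nabla_\theta E\NA(\X,\cL)$ over the solutions of $\MA(\X,\cL)=\mu$, so that the left derivative is the corresponding infimum. Equation \eqref{eq:derivs} shows that all solutions give the same value.
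\end{remark}

\end{document}
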